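\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\newcommand{\tinj}{t_{\mathrm{inj}}}

\begin{document}

\title[A short proof of the upper tail theorem for hypergraphs]{A short proof of the Liu--Zhao upper tail theorem for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How unlikely is it that a sparse random hypergraph contains $1+\delta$ times the expected number of copies of a fixed hypergraph $H$? Liu and Zhao found the logarithm of this probability to first order when $H$ is a clique or the Pasch configuration.

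We give a short, self-contained proof of their theorem, in a wider range of densities than they stated. One truncation turns the entropy constraint into a sharp bound on total edge weight, after which a single degree threshold solves the variational problem in each case. An elementary conditioning argument, adapted from Kozma and Samotij, takes the place of nonlinear large deviation theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upper tails in random graphs}

Let $X_H$ count the copies of a fixed graph $H$ in $G_{n,p}$. The problem of estimating $\PP(X_H\ge(1+\delta)\E X_H)$ was popularized by Janson and Ruci\'nski \cite{JR02}. Sharp answers usually come in two parts:
\begin{enumerate}
\item the log-probability is compared with the least relative entropy of a weighted graph that has enough copies of $H$;
\item this least entropy is computed.
\end{enumerate}
Chatterjee and Varadhan \cite{CV11} carried out (1) for constant $p$. Chatterjee and Dembo \cite{CD16}, and then Eldan \cite{Eld18}, allowed $p$ to decay polynomially, and Harel, Mousset, and Samotij \cite{HMS} reached essentially all densities for cliques. For $p\to0$, part (2) is due to Lubetzky and Zhao \cite{LZ17} for cliques and to Bhattacharya, Ganguly, Lubetzky, and Zhao \cite{BGLZ17} in general.

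\subsection{Random hypergraphs}

Now let $H$ be an $r$-uniform hypergraph (an \emph{$r$-graph}), and count its copies in the binomial random $r$-graph $G_{n,p}^{(r)}$. Liu and Zhao \cite{LiuZhao} determined the rate in two cases. One is the clique $K_k^{(r)}$. The other is the \emph{Pasch configuration}, the $3$-graph on the vertices $x,x',y,y',z,z'$ with edges
\[
xyz,\qquad xy'z',\qquad x'yz',\qquad x'y'z.
\]
These are alternating faces of an octahedron, and we call $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$ the \emph{opposite pairs}.

\begin{theorem}\label{thm:rate}
Fix $\delta>0$, and suppose that $n^{-1/(3|E(H)|)}\ll p\ll1$.
\begin{enumerate}
\item[(a)] For $H=K_k^{(r)}$ with $k>r\ge2$,
\[
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim
\min\Bigl\{\frac{\delta^{r/k}}{r!},\frac{\delta}{(r-1)!\,k}\Bigr\}\,n^rp^{\binom{k-1}{r-1}}\log(1/p).
\]
\item[(b)] For the Pasch configuration $H$,
\[
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim
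\frac16\min\bigl\{\sqrt{9+3\delta}-3,\sqrt\delta\bigr\}\,n^3p^2\log(1/p).
\]
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{LiuZhao}, where it is proved under the stronger hypothesis $p>n^{-1/(6|E(H)|)}\log n$. There, part (1) rests on Eldan's theorem and a Gaussian width estimate. Cook, Dembo, and Pham \cite{CDP} later built a sparse regularity method that gives part (1), for homomorphism counts, at still smaller $p$. We do not recover their range. For part (2) they quote \cite{LiuZhao}. Cook and Nguyen \cite{CN} have since solved part (2) for several further hypergraphs.

We prove both parts from scratch. There are three main simplifications.
\begin{itemize}
\item \emph{One truncation.} The variational problem concerns weights of the form $p+U$. In \cite{LiuZhao} the entropy gives a sharp bound on $\int U^2$ but only lossy bounds on $\int U$, and several lemmas are needed to control degrees at different scales. We discard all weights below $\log^{-2}(1/p)$ at the outset. This gives a sharp bound on $\int U$, which is all that the rest of the solution uses.
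\item \emph{One threshold.} For the Pasch configuration, \cite{LiuZhao} uses multiscale thresholding, with three vertex classes, two adaptively chosen thresholds, and nine lemmas. We need just two classes, because Lemma~\ref{lem:star} bounds the contribution of a hub without locating the hub. The threshold is found by a one-line average.
\item \emph{No large deviation theory.} We condition on the upper tail event and reveal the edges that meet a small set of vertices. The conditional edge probabilities form the required weighted hypergraph.
\end{itemize}

Several ideas are borrowed. The conditioning argument is that of Kozma and Samotij \cite[Sections 2 and 3]{KS} for the lower tail of triangles in $G_{n,1/2}$, and they point out that it also applies to the upper tail of triangles for $p\ge n^{-c}$. We carry it out for all hypergraphs, with second moments in place of Pinsker's inequality; see \cite{JKR} for related conditioning arguments. The scheme of expanding in $U$, applying Finner's inequality, and splitting vertices by degree goes back to \cite{LZ17}, and adaptive thresholds to \cite{BGLZ17}. Separating small weights from large ones is also a familiar device (compare \cite{Gun}). From \cite{LiuZhao} we keep the outline of the clique case, the choice of a threshold slightly below $p$, and the comparison of opposite vertices. Fractional matchings appear in this problem in \cite{CN}, and we bound the probability from below as in \cite{HMS}.

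\subsection{Paper organization}

Section~\ref{sec:var} states the two parts precisely, gives the constructions, and deduces Theorem~\ref{thm:rate}. The variational problem is solved for cliques in Section~\ref{sec:cliques} and for the Pasch configuration in Section~\ref{sec:pasch}. Appendix~\ref{app:ldp} contains the conditioning argument.

\section{The variational problem}\label{sec:var}

\subsection{Notation}

Throughout, $H$ has $v$ vertices, $h$ edges, and maximum degree $\Delta\ge2$. Limits are taken as $n\to\infty$ with $p\to0$, and $f\ll g$ means $f=o(g)$. Put
\[
L=\log(1/p),\qquad \Lambda=\frac{n^rp^\Delta L}{r!}.
\]
Integrals over powers of $[n]$, and the norms $\|\cdot\|_q$, refer to the uniform probability measure. For $B\subseteq[n]$, let $\lambda(B)=|B|/n$ and $\oB=[n]\setminus B$. For an $r$-graph $F$ and a symmetric function $W\ge0$ on $[n]^r$, let
\[
t(F,W)=\int_{[n]^{V(F)}}\prod_{e\in E(F)}W(x_e),\qquad\text{where }x_e=(x_u)_{u\in e}.
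\]
Let $\tinj(F,W)$ be the same average taken over injective maps $V(F)\to[n]$ only. Since almost all maps are injective,
\begin{equation}\label{eq:inj}
t(F,W)\ge(1-o(1))\,\tinj(F,W)
\end{equation}
uniformly in $W$. A \emph{weighted $r$-graph} $W$ assigns a weight $W_e\in[0,1]$ to each $r$-subset $e$ of $[n]$. We regard it as a symmetric function on $[n]^r$ that vanishes on tuples with a repeated entry. For $G=G_{n,p}^{(r)}$ we have $X_H/\E X_H=\tinj(H,G)/p^h$.

\subsection{The variational problem}

For a weighted $r$-graph $W$, set
\[
I_p(W)=\sum_eI_p(W_e),\qquad\text{where }I_p(w)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}\ge0,
\]
and define
\[
\phi(H,n,p,\delta)=\inf\bigl\{I_p(W):t(H,W)\ge(1+\delta)p^h\bigr\}.
\]

\begin{theorem}[Reduction to the variational problem]\label{thm:reduction}
Fix any $r$-graph $H$ with $\Delta\ge2$, and fix $0<\delta'<\delta$. If $n^{-1/(3h)}\ll p\ll1$, then
\[
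-\log\PP(X_H\ge(1+\delta)\E X_H)\ge(1-o(1))\,\phi(H,n,p,\delta').
\]
\end{theorem}

From here until the appendix, $H$ is one of the hypergraphs in Theorem~\ref{thm:rate}. Each is regular, so $rh=\Delta v$. Define a continuous increasing function $\Psi$ on $[0,\infty)$, and its inverse $\rho$, by
\begin{align*}
\Psi(a)&=\max\{a^{k/r},\,ka/r\},&\rho(\delta)&=\min\{\delta^{r/k},\,r\delta/k\}&&\text{(clique)},\\
\Psi(a)&=\max\{a^2,\,2a+a^2/3\},&\rho(\delta)&=\min\{\sqrt\delta,\,\sqrt{9+3\delta}-3\}&&\text{(Pasch)}.
\end{align*}
Both right-hand sides in Theorem~\ref{thm:rate} equal $\rho(\delta)\Lambda$. We solve the variational problem in the same range of $p$ as \cite{LiuZhao}.

\begin{theorem}[Solution to the variational problem]\label{thm:solution}
Fix $\delta>0$. If $n^{-1/\Delta}\ll p\ll1$, then $\phi(H,n,p,\delta)\sim\rho(\delta)\Lambda$.
\end{theorem}

\subsection{Planting a clique or a hub}

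\begin{lemma}[Constructions]\label{lem:plant}
If $n^{-1/\Delta}\ll p\ll1$, then $\phi(H,n,p,\delta)$ and $-\log\PP(X_H\ge(1+\delta)\E X_H)$ are both at most $(\rho(\delta)+o(1))\Lambda$.
\end{lemma}

\begin{proof}
Fix $a>\rho(\delta)$. Let $G_0$ consist either of all $r$-sets inside a set $S$ of size $\lceil a^{1/r}p^{\Delta/r}n\rceil$ (a clique), or of all $r$-sets meeting a set $S$ of size $\lceil ap^\Delta n/r\rceil$ (a hub). Let $W$ be $1$ on $G_0$ and $p$ on all other $r$-sets. In both cases $1\ll|S|\ll n$ and $I_p(W)=|E(G_0)|L\sim a\Lambda$.

Split $\tinj(H,W)$ according to the set $J\subseteq V(H)$ of vertices sent into $S$. The set $J=\emptyset$ contributes $\sim p^h$. With a planted clique, $J=V(H)$ contributes $\sim a^{v/r}p^h$. With a planted hub, each $J$ that meets every edge at most once contributes $\sim(a/r)^{|J|}p^h$. The nonempty sets of this kind are the singletons and, in the Pasch configuration, the three opposite pairs. So one of the two constructions satisfies
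\[
\tinj(H,W)\ge(1+\Psi(a)-o(1))p^h\ge(1+\delta+\eps)p^h
\]
for some fixed $\eps>0$ and all large $n$. By \eqref{eq:inj}, $\phi(H,n,p,\delta)\le I_p(W)$.

Given that $G_0\subseteq G_{n,p}^{(r)}$, the ratio $X_H/\E X_H$ has mean $\tinj(H,W)/p^h\ge1+\delta+\eps$. It never exceeds $p^{-h}$, so it is at least $1+\delta$ with conditional probability at least $\eps p^h$. Hence the upper tail has probability at least $\eps p^{h+|E(G_0)|}=\exp(-(a+o(1))\Lambda)$. Now let $a\downarrow\rho(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
As $\Delta\le h$, we have $p\gg n^{-1/\Delta}$. By Theorems~\ref{thm:reduction} and~\ref{thm:solution} and Lemma~\ref{lem:plant}, the negative log-probability lies between $(\rho(\delta')-o(1))\Lambda$ and $(\rho(\delta)+o(1))\Lambda$ for each fixed $\delta'\in(0,\delta)$. Let $\delta'\uparrow\delta$.
\end{proof}

\section{Solution to the variational problem for cliques}\label{sec:cliques}

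\subsection{Preliminaries}\label{sec:prelim}

This subsection applies to both cliques and the Pasch configuration. By a \emph{fractional matching} of a hypergraph $F$ we mean positive edge weights $w_e$ such that $\sum_{e\ni u}w_e\le1$ at every vertex $u$.

\begin{theorem}[Finner's inequality \cite{Fin92}]\label{thm:finner}
If $w$ is a fractional matching of $F$, and $f_e\colon[n]^e\to[0,1]$ for each edge $e$, then
\[
\int\prod_ef_e(x_e)\le\prod_e\|f_e\|_{1/w_e}\le\prod_e\Bigl(\int f_e\Bigr)^{w_e}.
\]
\end{theorem}

\begin{proof}
Integrate out one variable $x_u$ at a time. H\"older's inequality replaces each factor involving $x_u$ by its $L^{1/w_e}$ norm in that variable, which gives the first bound. The second holds because $f_e^{1/w_e}\le f_e$.
\end{proof}

In particular, equal weights show that for symmetric $f\colon[n]^j\to[0,1]$ and $\ell\ge j\ge1$,
\begin{equation}\label{eq:KK}
t(K_\ell^{(j)},f)\le\Bigl(\int f\Bigr)^{\ell/j}.
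\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Fix $a>0$, and let $W$ be a weighted $r$-graph with $I_p(W)\le a\Lambda$. Then $t(H,W)\le t(H,p+U)+o(p^h)$ for some symmetric $U\colon[n]^r\to[0,1]$ with
\begin{equation}\label{eq:mass}
\int U\le(a+o(1))p^\Delta.
\end{equation}
\end{lemma}

\begin{proof}
We have $W\le p+U+R$, where
\[
U=W\,\one\{W>L^{-2}\},\qquad R=(W-p)\,\one\{p<W\le L^{-2}\}.
\]
Since $(1-w)\log(1-w)\ge-w$, for $w>L^{-2}$ we have
\[
I_p(w)\ge w\log(w/p)-w\ge(L-2\log L-1)\,w.
\]
Summing over $r$-sets gives \eqref{eq:mass}. On $[p,L^{-2}]$ we have $I_p''(w)=1/(w(1-w))\ge L^2$. As $I_p(p)=I_p'(p)=0$, it follows that $I_p(w)\ge L^2(w-p)^2/2$ on this interval, so $\int R^2\le2ap^\Delta/L$.

Because $\Delta\ge2$, these bounds give $\|U\|_\Delta=O(p)$ and $\|R\|_\Delta=o(p)$. Expand $t(H,p+U+R)$ by choosing one of $p$, $U$, $R$ on each edge. By Theorem~\ref{thm:finner} with all weights $1/\Delta$, every term that uses $R$ is $o(p^h)$.
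\end{proof}

To prove Theorem~\ref{thm:solution}, it now suffices to show that \eqref{eq:mass} implies
\begin{equation}\label{eq:goal}
\frac{t(H,p+U)}{p^h}=\sum_{F\subseteq H}\frac{t(F,U)}{p^{|E(F)|}}\le1+\Psi(a)+o(1),
\end{equation}
where $F$ runs over the spanning subgraphs of $H$. Indeed, if $a<\rho(\delta)$ then $\Psi(a)<\delta$, so Lemma~\ref{lem:trunc} and \eqref{eq:goal} force $\phi(H,n,p,\delta)\ge a\Lambda$ for large $n$. Lemma~\ref{lem:plant} gives the matching upper bound.

Fix $U$ satisfying \eqref{eq:mass}, and let $d(x)=\int U(x,\cdot)$ be the degree of $x\in[n]$. For a threshold $b$ with $p^\Delta\ll b\ll1$, to be chosen later, put
\[
B=\{x:d(x)\ge b\},\qquad\theta_i=p^{-\Delta}\int_{B^i\times\oB^{r-i}}U\quad(0\le i\le r).
\]
Markov's inequality and the symmetry of $U$ give
\begin{equation}\label{eq:budget}
\lambda(B)=O(p^\Delta/b)=o(1),\qquad\sum_{i=0}^r\binom ri\theta_i\le a+o(1).
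\end{equation}

\begin{lemma}[Degree moments]\label{lem:star}
For any such $b$ and any fixed $\alpha>1$, we have $\int d^\alpha\le(\theta_1+o(1))p^\Delta$.
\end{lemma}

\begin{proof}
Write $d=d_1+d_2$, where $d_1(x)=\one_B(x)\int_{\oB^{r-1}}U(x,\cdot)$. Then $\int d_1^\alpha\le\int d_1=\theta_1p^\Delta$. The function $d_2\ge0$ is at most $b$ on $\oB$ and at most $(r-1)\lambda(B)$ on $B$. It is therefore uniformly $o(1)$, and $\int d_2^\alpha\le o(1)\int d=o(p^\Delta)$. Now apply the triangle inequality in $L^\alpha$.
\end{proof}

\subsection{Lower bound for the variational problem}

Let $H=K_k^{(r)}$. A \emph{star} is the subgraph formed by all $\Delta$ edges through one vertex.

\begin{lemma}[Negligible subgraphs]\label{lem:neg}
If $F\subseteq H$ is not empty, complete, or a star, then $t(F,U)=o(p^{|E(F)|})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:finner} and \eqref{eq:mass}, it is enough to find a fractional matching of $F$ with total weight greater than $|E(F)|/\Delta$. We perturb the one whose weights are all $1/\Delta$. Its constraints are tight exactly on the set $T$ of vertices of degree $\Delta$ in $F$, and every $r$-set meeting $T$ is an edge of $F$. Since $F$ is not complete, some $r$-set avoids $T$. Hence each $u\in T$ lies in an edge $e_u$ of $F$ with $e_u\cap T=\{u\}$.

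Some edge $e$ of $F$ has $|e\cap T|\ne1$. If $|T|\ge2$, take an edge through two vertices of $T$. If $|T|\le1$, some edge avoids $T$, because $F$ is neither empty nor a star. Add $\eps$ to the weight of $e$, and subtract $\eps$ from the weight of $e_u$ for each $u\in e\cap T$. The sums at the vertices of $T$ do not change, so this is a fractional matching for small $\eps$ of either sign. The total weight changes by $\eps(1-|e\cap T|)$, which is positive for one of the two signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solution} for cliques]
Take $b=1/L$. If $F$ is a star, fix the image $x$ of its center and apply \eqref{eq:KK} to $U(x,\cdot)$. With Lemma~\ref{lem:star}, this gives
\[
t(F,U)\le\int d^{(k-1)/(r-1)}\le(\theta_1+o(1))p^\Delta.
\]
Next consider $t(H,U)$. For the maps that avoid $B$, apply \eqref{eq:KK} to $U\one_{\oB^r}$. For the maps that send a given vertex into $B$, drop the edges through that vertex and apply \eqref{eq:KK} to the remaining $K_{k-1}^{(r)}$. Since $h=\Delta k/r$, we obtain
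\[
t(H,U)\le(\theta_0p^\Delta)^{k/r}+k\lambda(B)\Bigl(\int U\Bigr)^{(k-1)/r}
=\theta_0^{k/r}p^h+O\bigl(Lp^{h+\Delta(1-1/r)}\bigr).
\]
By Lemma~\ref{lem:neg}, the sum in \eqref{eq:goal} is thus at most $1+\theta_0^{k/r}+k\theta_1+o(1)$. By \eqref{eq:budget}, the point $(\theta_0,\theta_1)$ lies in the triangle $\theta_0,\theta_1\ge0$, $\theta_0+r\theta_1\le a+o(1)$. A convex function on a triangle is largest at a vertex, so $\theta_0^{k/r}+k\theta_1\le\max\{a^{k/r},ka/r\}+o(1)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Solution to the variational problem for the Pasch configuration}\label{sec:pasch}

Let $H$ be the Pasch configuration, so that $r=3$, $\Delta=2$, and $h=4$. We keep the notation of Section~\ref{sec:prelim}.

\subsection{Choosing the threshold}

\begin{lemma}\label{lem:threshold}
For some $b\in[p^{5/4},p^{9/8}]$, we have $\lambda(B)\int_{\oB}d^2=o(p^4)$.
\end{lemma}

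\begin{proof}
Call this quantity $g(b)$. Exchanging the order of integration and using $\log y\le y$,
\[
\int_0^\infty g(b)\,\frac{\mathrm db}b
=\iint_{0<d(x')<d(x)}d(x')^2\log\frac{d(x)}{d(x')}
\le\iint d(x)d(x')=O(p^4).
\]
The interval $[p^{5/4},p^{9/8}]$ has measure $L/8$ under $\mathrm db/b$, so $g(b)=O(p^4/L)$ somewhere in it.
\end{proof}

Fix this $b$. Then $\lambda(B)=O(p^{3/4})$ by \eqref{eq:budget}, and so $\theta_3\le\lambda(B)^3/p^2=o(1)$.

\subsection{Lower bound for the variational problem}

\begin{proof}[Proof of Theorem~\ref{thm:solution} for the Pasch configuration]
Every vertex of $H$ lies in two edges, and any two edges share exactly one vertex. So the $\binom4j$ spanning subgraphs with $j$ edges are all isomorphic, say to $F_j$. If a vertex of $H$ has image $u$, then integrating the two edges through it over their four other vertices gives $d(u)^2$. Since $U\le1$, we may always drop edges for an upper bound.

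\emph{One or two edges.} By \eqref{eq:mass} and Lemma~\ref{lem:star},
\[
t(F_1,U)=\int U=o(p),\qquad t(F_2,U)=\int d^2\le(\theta_1+o(1))p^2.
\]

\emph{Three edges.} Take the edges $xy'z'$, $x'yz'$, $x'y'z$. Each primed vertex lies in two of them, so the maps that send it into $\oB$ contribute at most $\int_{\oB}d^2\le b\int d=o(p^3)$. In the remaining maps, both primed vertices of every edge lie in $B$. Theorem~\ref{thm:finner} with weights $1/2$ gives
\[
t(F_3,U)\le\Bigl(\int_{B\times B\times[n]}U\Bigr)^{3/2}+o(p^3)=(\theta_2^{3/2}+o(1))p^3.
\]

\emph{Four edges.} Neither edge through $x'$ contains $x$. So the maps with $x\in B$ and $x'\in\oB$ contribute at most $\lambda(B)\int_{\oB}d^2=o(p^4)$, and the same holds whenever $B$ separates an opposite pair. Every other map sends the three opposite pairs into sets $B_1,B_2,B_3\in\{B,\oB\}$, respectively. Each edge has one vertex from each pair, so by Theorem~\ref{thm:finner} a given choice of sets contributes at most $\bigl(\int_{B_1\times B_2\times B_3}U\bigr)^2$. Summing over the eight choices,
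\[
t(H,U)\le(\theta_0^2+3\theta_1^2+3\theta_2^2+o(1))p^4.
\]

Altogether, the sum in \eqref{eq:goal} is at most
\[
1+\theta_0^2+(6\theta_1+3\theta_1^2)+(4\theta_2^{3/2}+3\theta_2^2)+o(1).
\]
The main term is convex, and $\theta_0+3\theta_1+3\theta_2\le a+o(1)$ by \eqref{eq:budget}. Evaluating at the vertices of this simplex, and writing $c=a/3$, we get the bound
\[
1+3c^2+\max\{6c^2,\,6c,\,4c^{3/2}\}+o(1).
\]
The third entry can be omitted, because $c^{3/2}\le\max\{c,c^2\}$. What remains is $1+\Psi(a)+o(1)$, which proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{Large deviation upper bound for hypergraphs}\label{app:ldp}

Here $H$ is any $r$-graph with $\Delta\ge2$. We follow the strategy of \cite[Section 2.1]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $P=\PP(X_H\ge(1+\delta)\E X_H)$, which is positive for large $n$. Let $G=(G_e)$ be the edge indicators of $G_{n,p}^{(r)}$ \emph{conditioned on this event}. All expectations below refer to $G$. Its law is invariant under permutations of $[n]$, and $\tinj(H,G)\ge(1+\delta)p^h$ always.

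\smallskip
\emph{Choosing the edges to reveal.} For $A\subseteq[n]$, let $\F_A$ be the $\sigma$-field generated by the $G_e$ with $e\cap A\ne\emptyset$. For an $r$-set $e$ disjoint from $A$, the number
\[
q(|A|)=\E\bigl[\E[G_e\mid\F_A]^2\bigr]\in[0,1]
\]
depends only on $|A|$, by symmetry. Put $\ell=v-r$ and $M=\lceil n^{2/3}\rceil$. The differences $q(s+\ell)-q(s)$ for $s=0,\ell,\dots,(M-1)\ell$ sum to at most $1$, so one of them is at most $1/M$. Fix such an $s$, and let $A=[s]$. Define an $\F_A$-measurable weighted $r$-graph $W$ by
\[
W_e=\E[G_e\mid\F_A]\quad\text{if }e\cap A=\emptyset,\qquad W_e=p\quad\text{otherwise}.
\]
If $A'\supseteq A$ has size $s+\ell$ and is disjoint from $e$, then orthogonality of martingale increments gives
\begin{equation}\label{eq:increment}
\E\bigl[(\E[G_e\mid\F_{A'}]-W_e)^2\bigr]=q(s+\ell)-q(s)\le n^{-2/3}.
\end{equation}

\smallskip
\emph{The $H$-density of $W$.} Consider a copy of $H$ with edges $e_1,\dots,e_h$ on a vertex set $C\subseteq[n]\setminus A$. Write
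\[
\prod_iG_{e_i}-\prod_iW_{e_i}=\sum_i(G_{e_i}-W_{e_i})Z_i,\qquad Z_i=\prod_{j<i}W_{e_j}\prod_{j>i}G_{e_j}\in[0,1].
\]
Every $e_j$ with $j\ne i$ meets $C\setminus e_i$. Hence $Z_i$ is $\F_{A_i}$-measurable, where $A_i=A\cup(C\setminus e_i)$. Conditioning the $i$th term first on $\F_{A_i}$, and then using \eqref{eq:increment} and Cauchy--Schwarz, we obtain
\[
\E\,\Bigl|\E\Bigl[\prod_iG_{e_i}\Bigm|\F_A\Bigr]-\prod_iW_{e_i}\Bigr|
\le\sum_i\E\,\bigl|\E[G_{e_i}\mid\F_{A_i}]-W_{e_i}\bigr|\le hn^{-1/3}.
\]
The proportion of injections $V(H)\to[n]$ that meet $A$ is at most $vs/n=O(n^{-1/3})$. Averaging over all injections therefore gives
\[
\E\,\bigl|\E[\tinj(H,G)\mid\F_A]-\tinj(H,W)\bigr|=O(n^{-1/3})=o(p^h).
\]
The conditional expectation here is always at least $(1+\delta)p^h$. By Markov's inequality and \eqref{eq:inj}, we have $t(H,W)\ge(1+\delta')p^h$ with probability $1-o(1)$. Since $I_p\ge0$,
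\begin{equation}\label{eq:feasible}
\E I_p(W)\ge(1-o(1))\,\phi(H,n,p,\delta').
\end{equation}

\smallskip
\emph{The entropy of $W$.} Order the $r$-sets so that those meeting $A$ come first, and let $\pi_e$ be the conditional probability that $G_e=1$ given all earlier indicators. On its support, the law of $G$ has density $1/P$ with respect to the law of $G_{n,p}^{(r)}$. Factoring this density edge by edge,
\[
\frac1P=\prod_e\Bigl(\frac{\pi_e}p\Bigr)^{G_e}\Bigl(\frac{1-\pi_e}{1-p}\Bigr)^{1-G_e}.
\]
Taking logarithms and expectations gives $-\log P=\sum_e\E I_p(\pi_e)$. If $e$ meets $A$, then $I_p(\pi_e)\ge0=I_p(W_e)$. Otherwise $W_e=\E[\pi_e\mid\F_A]$, and $\E I_p(\pi_e)\ge\E I_p(W_e)$ by Jensen's inequality. Thus $-\log P\ge\E I_p(W)$, and \eqref{eq:feasible} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLZ17}
B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky, and Y.~Zhao, \emph{Upper tails and independence polynomials in random graphs}, Adv. Math. \textbf{319} (2017), 313--347.

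\bibitem{CD16}
S.~Chatterjee and A.~Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016), 396--450.

\bibitem{CV11}
S.~Chatterjee and S.~R.~S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. \textbf{32} (2011), 1000--1017.

\bibitem{CDP}
N.~A. Cook, A.~Dembo, and H.~T. Pham, \emph{Regularity method and large deviation principles for the Erd\H{o}s--R\'enyi hypergraph}, Duke Math. J. \textbf{173} (2024), arXiv:2102.09100.

\bibitem{CN}
N.~A. Cook and N.~Nguyen, \emph{Upper tails for homomorphism counts in sparse random hypergraphs}, arXiv:2509.26569.

\bibitem{Eld18}
R.~Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018), 1548--1596.

\bibitem{Fin92}
H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

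\bibitem{Gun}
B.~Gunby, \emph{Upper tails of subgraph counts in sparse regular graphs}, arXiv preprint, 2020.

\bibitem{HMS}
M.~Harel, F.~Mousset, and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), arXiv:1904.08212.

\bibitem{JKR}
V.~Jain, F.~Koehler, and A.~Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, arXiv:1808.07226.

\bibitem{JR02}
S.~Janson and A.~Ruci\'nski, \emph{The infamous upper tail}, Random Structures Algorithms \textbf{20} (2002), 317--342.

\bibitem{KS}
G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), arXiv:2104.04850.

\bibitem{LiuZhao}
Y.~P. Liu and Y.~Zhao, \emph{On the upper tail problem for random hypergraphs}, Random Structures Algorithms \textbf{58} (2021), arXiv:1910.02916.

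\bibitem{LZ17}
E.~Lubetzky and Y.~Zhao, \emph{On the variational problem for upper tails in sparse random graphs}, Random Structures Algorithms \textbf{50} (2017), 420--436.

\end{thebibliography}

\end{document}
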